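\documentclass[aip,cha,amsmath,amssymb,onecolumn,reprint]{revtex4-1}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\done}{\hfill$\square$}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Certifying the first exit from the basin:\\Multi-Jump Basin Stability for General Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the probability that a flow stays in a basin of attraction under repeated random jumps. The bound holds for all times, for any attractor, and without a minimal spacing of the jumps. It involves only averages over short blocks of $k$ jumps.

For broad classes of dissipative systems, including those with limit cycles and chaotic attractors, the resulting bound on the escape rate converges to the exact rate geometrically in $k$. A one-jump version, which is optimal for the data it uses, already sharpens the independence-time bound of Schultz, Hellmann, Webster and Kurths.

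We construct a Monte Carlo estimator whose confidence statement requires no mixing assumption. For Gaussian jumps spaced logarithmically in the dimension, the number of simulated jumps it needs is polynomial in the inverse accuracy and does not otherwise depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A large perturbation can throw a multistable system out of the basin of its desired attractor. For a single perturbation, this risk is measured by the basin stability $\beta$, the probability of landing inside the basin \cite{Wiley,Menck}. It can be estimated in any dimension by counting trajectories.

Repeated perturbations are harder, because their effects accumulate. Schultz, Hellmann, Webster and Kurths \cite{SHWK} treated the case of a fixed point. They measure the distance of a state from the fixed point by the $L^1$ distance $\iota$ between the corresponding post-jump densities. Suppose that, with probability at least $\beta-\delta$, a perturbed trajectory settles in a region where $\iota<\epsilon$ before the next jump. They show that the probability $P_n$ of surviving $n$ jumps then obeys
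\begin{equation}\label{eq:old}
P_n\ge(\beta-\delta-\epsilon)^n .
\end{equation}
They point out that this is not sharp, and pose two problems. One is to find a provable estimator that assesses the escape probability directly. The other is to treat attractors other than fixed points, for which $\iota$ does not become small however long one waits.

Related work addresses different questions. Flow-kick models \cite{Meyer} and attractor intensity \cite{Yu} give thresholds for deterministic or worst-case kicks. Generalised committors \cite{Lindner} extend the notion of a basin to stochastic systems. Exit rates from general attractors are known in the limit of small heavy-tailed noise \cite{Hoegele}.

The general theory of killed Markov chains identifies the decay rate of $P_n$ with a principal eigenvalue \cite{Aurzada,Bansaye,DelMoral}. This eigenvalue can be approached by particle methods \cite{Whiteley} or through regeneration \cite{Glynn}. The guarantees there rest on drift or minorisation conditions that must hold at every point of a region of phase space.

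In this paper we give a solution to both problems of Ref.~\onlinecite{SHWK} that uses averages only. We replace $\beta$ by the probability of surviving a block of $k$ jumps, given survival of the preceding block. The memory between blocks is measured by one further average, the \emph{independence defect}. A defect of at most $1/4$ yields a lower bound on $P_n$ for all $n$. Under mild conditions the bound approaches the exact decay rate as $k$ grows, with the spacing of the jumps held fixed.

Several ingredients are classical. Products of block probabilities are a standard approximation for scan statistics \cite{Naus}, with error bounds in the one-dependent case \cite{Haiman}. The threshold $1/4$ comes from Shearer's form of the Lov\'asz local lemma \cite{Shearer}. The convergence proof uses a stability estimate of Harris type \cite{Bansaye,DelMoral,Hairer} and Perron--Frobenius theory. Our contribution is the bound in terms of an averaged defect, its sharpness, and its estimator.

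\section{Definitions}

\subsection{The system}

Let $X$ be $\mathbb R^d$, or the product of a Euclidean space and a torus, and let $|x|$ be a norm of the non-periodic coordinates. Let $\varphi_t$ be the flow of $\dot x=f(x)$, with $f$ locally Lipschitz. We fix a compact invariant set $A$, the attractor. Its basin $B$ is the set of points whose trajectories approach $A$. The system starts at a point of $A$, which we take as the origin.

At times $0=t_1<t_2<\dots$ the state is displaced by independent jumps $\xi_i$ with density $\rho$. The gaps $\tau_i=t_{i+1}-t_i$ are independent of each other and of the jumps. This includes every deterministic schedule. We call the schedule \emph{stationary} if the gaps are identically distributed, as for periodic or Poisson times. As in Ref.~\onlinecite{SHWK}, we write
\[
\rho_z=\rho(\cdot-z),\qquad \beta=\int_B\rho,\qquad \iota(z)=\int|\rho_z-\rho|,
\]
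and we assume $\beta>0$.

Let $P_n$ be the probability that the first $n$ jumps all land in $B$. For a deterministic schedule with $n(t)$ jumps up to time $t$, the remain probability is $P_{n(t)}$. For a stationary schedule the mean exit time is $\E\tau_1\sum_{n\ge1}P_n$.

The surviving post-jump states form a Markov chain. Its transition density from jump $i$ to jump $i+1$ is
\[
K_i(x,y)=\ind B(y)\,\E\,\rho(y-\varphi_{\tau_i}x),\qquad x\in B .
\]
We multiply densities, kernels and functions like row vectors, matrices and column vectors, and write $\mu(h)=\int\mu h$. Thus $P_n=(\ind B\rho)K_1\cdots K_{n-1}1$.

\subsection{Multi-Jump Basin Stability}

Fix $k\ge1$. Block $j$ consists of the jumps $a_j,\dots,jk$, where $a_j=(j-1)k+1$. Put
\[
\mu_j=(\ind B\rho)K_{a_j}\cdots K_{jk-1},\qquad
G_j=K_{a_j-1}\cdots K_{jk-1},\qquad h_j=G_j1,
\]
with $j\ge2$ in the last two definitions. Here $\mu_j$ is the surviving density at the end of block $j$ for a system restarted at the origin just before that block. The density $G_j(x,\cdot)$ is the same object for a system that ended block $j-1$ at $x$.

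The \emph{multi-jump basin stabilities} are
\[
p_j=\mu_j(1),\qquad q_j=\mu_{j-1}(h_j).
\]
They are the probabilities that a restarted system survives block $j$, and blocks $j-1$ and $j$, respectively. If the memory of the system lasted for one block only, $P_{mk}$ would equal
\[
\Lambda_m=\frac{q_2q_3\cdots q_m}{p_2\cdots p_{m-1}} .
\]

\section{Approximate Independence on average}

A block erases the memory of its initial state $x$ if $G_j(x,\cdot)/h_j(x)=\mu_j/p_j$. This does not require the system to come close to any particular point. We average the failure of this identity and define the \emph{independence defect}
\begin{equation}\label{eq:defect}
\eta_j=\frac1{q_jq_{j+1}}\iint\mu_{j-1}(x)\,\big[h_j(x)\mu_j(y)-p_jG_j(x,y)\big]_+\,h_{j+1}(y)\,\dd x\,\dd y .
\end{equation}
We set $\eta_j=\infty$ if $q_jq_{j+1}=0$.

The average in Eq.~\eqref{eq:defect} refers to a recently restarted system, whereas a long trajectory may have a different distribution. The next lemma shows that such averages nevertheless control all times. For $0\le\gamma\le1/4$ let
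\[
s(\gamma)=\tfrac12\big(1+\sqrt{1-4\gamma}\big).
\]
Then $s(1-s)=\gamma$, $s\ge1-2\gamma$ and $s=1-\gamma+O(\gamma^2)$.

\begin{lemma}\label{lem:local}
Let $\nu_j,u_j$ ($j\le m$) be non-negative functions with $c_j=\nu_j(u_j)\in(0,\infty)$, and let $\mathcal K_j$ ($j<m$) be non-negative kernels. Suppose that, for every $j<m$,
\[
\gamma_j:=\frac1{c_jc_{j+1}}\iint\nu_j(x)\big[u_j(x)\nu_{j+1}(y)-\mathcal K_j(x,y)\big]_+u_{j+1}(y)\,\dd x\,\dd y\le\gamma\le\tfrac14 .
\]
Then $\nu_1\mathcal K_1\cdots\mathcal K_{m-1}u_m\ge c_1\cdots c_m\,s(\gamma)^{m-1}$.
\end{lemma}

To see this, let $w_j(x,y)$ be the minimum of $1$ and $\mathcal K_j(x,y)/(u_j(x)\nu_{j+1}(y))$, with $w_j=1$ where the denominator vanishes. Take \emph{independent} random points $X_j$ with densities $\nu_ju_j/c_j$, and put $U_j=w_j(X_j,X_{j+1})\in[0,1]$. Then $\E(1-U_j)=\gamma_j$. Since $\mathcal K_j(x,y)\ge u_j(x)\nu_{j+1}(y)w_j(x,y)$,
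\[
\nu_1\mathcal K_1\cdots\mathcal K_{m-1}u_m\ge c_1\cdots c_m\,D_{m-1},\qquad D_j:=\E(U_1\cdots U_j).
\]
The rest is the local lemma induction on a path \cite{Shearer}. Put $D_0=D_{-1}=1$. Because $U_j$ is independent of $(U_1,\dots,U_{j-2})$,
\[
D_{j-1}-D_j\le\E\big(U_1\cdots U_{j-2}(1-U_j)\big)\le\gamma D_{j-2}.
\]
If $D_{j-1}\ge sD_{j-2}$, it follows that $D_j\ge(1-\gamma/s)D_{j-1}=sD_{j-1}$. Hence $D_{m-1}\ge s^{m-1}$. \done

Applied to single jumps, the lemma already improves on Eq.~\eqref{eq:old}.

\begin{proposition}\label{prop:one}
Let $B'\subseteq B$ have mass $\beta'=\int_{B'}\rho>0$, and put
\begin{equation}\label{eq:gamma}
\gamma:=\sup_i\frac1{\beta'^2}\iint_{B'\times B'}\rho(x)\big[\rho(y)-K_i(x,y)\big]_+\dd x\,\dd y
\;\le\;\sup_i\frac1{2\beta'^2}\int_{B'}\rho(x)\,\E\,\iota(\varphi_{\tau_i}x)\,\dd x .
\end{equation}
If $\gamma\le1/4$, then $P_n\ge\beta'^{\,n}s(\gamma)^{n-1}$ for all $n$.

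For $B'=B$ the base $\beta s(\gamma)$ is optimal. Given $\beta\in(0,1]$, $\gamma_0\in(0,1/4]$ and $\lambda>\beta s(\gamma_0)$, there is a smooth, periodically perturbed flow on $\mathbb R$ with basin stability $\beta$, $\gamma\le\gamma_0$ and $P_n=o(\lambda^n)$.
\end{proposition}

The inequality in Eq.~\eqref{eq:gamma} follows from convexity of $[\,\cdot\,]_+$ and from $\int[\rho-\rho_z]_+=\iota(z)/2$. The lower bound is Lemma~\ref{lem:local} with $\nu_j=\ind{B'}\rho$, $u_j=1$ and $\mathcal K_j=K_j$.

For optimality, choose $v$ with $s(\gamma_0)<v<\min(1,\lambda/\beta)$ and a small $w>0$. Let $f$ be positive on $(-\infty,0)$, negative on $(0,1)$ and zero at $1$, so that $B=(-\infty,1)$. Require $|f|\le w$ on $[v,v+w]$ and $|f|\ge1$ on $[w,v-w]\cup[v+2w,1-w]$. Take $\tau_i=1$ and $\rho=\beta\ind{[0,1/\beta]}$.

As $w\to0$, the map $\varphi_1$ tends to $0$ on $(0,v)$ and to $v$ on $(v,1)$. Hence $\gamma=\int_0^1\varphi_1\to v(1-v)<\gamma_0$. Now split the surviving post-jump states into $[0,v+w)$ and $[v+w,1)$. Since $\varphi_1\ge v$ on the second interval, the transition probabilities between these intervals are at most the entries of
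\[
\beta\begin{pmatrix}v+w&1-v\\ w&1-v\end{pmatrix}.
\]
The spectral radius of this matrix tends to $\beta v<\lambda$. \done

To compare with Eq.~\eqref{eq:old}, let $B'$ be the set of points that settle in time in the region where $\iota<\epsilon$. Then $\beta'\ge\beta-\delta$ and $\gamma\le\epsilon/(2\beta')$. For $\epsilon\le\beta'/2$ we get $\beta's(\gamma)\ge\beta-\delta-\epsilon$, which recovers Eq.~\eqref{eq:old}. The choice $B'=B$ needs no return region and also applies to Poisson times. In Sec.~\ref{sec:example} it gives a strictly better order of error.

\section{Bounds that converge to the exact rate}

By the second part of Proposition~\ref{prop:one}, further progress requires more information than $\beta$ and $\gamma$. Longer blocks supply it.

We call the perturbed system \emph{dissipative} if, for some $\alpha,R_0,r>0$,
\begin{equation}\label{eq:diss}
|\varphi_tx|\le\ee^{-\alpha t}|x|+R_0\quad(x\in B,\ t\ge0),\qquad \E\,\ee^{r|\xi_1|}<\infty .
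\end{equation}

\subsection*{Main result}

{\itshape
(i) For every system and schedule, and all $k\ge1$ and $m\ge2$, if $\eta_2,\dots,\eta_{m-1}\le\eta\le1/4$, then
\begin{equation}\label{eq:main}
P_{mk}\ge\Lambda_m\,s(\eta)^{m-2}.
\end{equation}

(ii) Suppose that the system is dissipative and that one of the following holds.
\begin{itemize}
\item[(a)] $\rho>0$ almost everywhere, and $\sup_i\Pr(\tau_i<t)\to0$ as $t\to0$. The attractor is arbitrary.
\item[(b)] $A$ is a fixed point and all gaps exceed a time $T_0$ that depends only on $f$ and $\rho$.
\item[(c)] The schedule is stationary, $\rho>0$ almost everywhere near $0$, $B$ is open, and $A$ is connected and is the support of an invariant probability measure.
\end{itemize}
Then there are $C<\infty$ and $\theta<1$ such that, for all $k\ge1$ and $j,m\ge2$,
\begin{equation}\label{eq:sharp}
\eta_j\le C\theta^k,\qquad P_{mk}\le\Lambda_m\,\ee^{Cm\theta^k}.
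\end{equation}
In cases (a) and (b), the constants can be chosen uniformly over all schedules with a given admissible minimal gap.
}

\medskip
Under (ii), the lower bound \eqref{eq:main} therefore determines $\frac1{mk}\ln P_{mk}$ up to an error $O(\theta^k/k)$, uniformly in time. For a stationary schedule, $p_j=p=P_k$, $q_j=q=P_{2k}$ and $\eta_j=\eta$. Letting $m\to\infty$ and then $k\to\infty$ shows that $\lambda=\lim P_n^{1/n}$ exists, and that for large $k$
\begin{equation}\label{eq:rate}
\lambda\,\ee^{-C\theta^k/k}\le\Big(\frac qp\,s(\eta)\Big)^{1/k}\le\lambda ,
\end{equation}
after enlarging $C$. Cases (a) and (c) allow arbitrarily frequent jumps. Case (c) covers uniform jumps near stable fixed points, limit cycles and chaotic attractors that carry an ergodic measure of full support.

To prove (i), apply Lemma~\ref{lem:local} with $m-1$ in place of $m$, and with $\nu_j=\mu_j/p_j$, $u_j=h_{j+1}$ and $\mathcal K_j=G_{j+1}$. Then $c_j=q_{j+1}/p_j$ and $\gamma_j=\eta_{j+1}$. Since $P_{mk}=p_1\,\nu_1G_2\cdots G_{m-1}h_m$, Eq.~\eqref{eq:main} follows. For $m=2$ it is an identity. \done

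The rest of this section proves (ii). The constants $c,C>0$ may change from line to line.

\subsection*{Loss of memory for general schedules}

For cases (a) and (b) we follow the states just before the jumps. Put
\[
Q_ig(z)=\int_B\rho_z(y)\,\E\,g(\varphi_{\tau_i}y)\,\dd y,\qquad Q_{i,n}=Q_i\cdots Q_{n-1},\qquad F_{i,n}=Q_{i,n}1(0),
\]
where $Q_{n,n}$ is the identity. The following estimate is of the type proved in Refs.~\onlinecite{Bansaye,DelMoral}, and its proof uses a tuned weighted norm as in Ref.~\onlinecite{Hairer}. We prove the form that we need, since $\rho$ may be discontinuous or vanish and we must track the constants.

\begin{lemma}\label{lem:forget}
Let $0\in Z_0\subseteq Z$, let $V\ge1$ have $\bar V=\sup_ZV<\infty$, and write $\|g\|=\sup|g|/V$. Suppose that there are $b,b_0\in(0,1]$ and $L\ge1$ such that, for all $i$,
\begin{itemize}
\item[(H1)] $Q_i\ind{Z_0}\ge b$ on $Z_0$ and $Q_i\ind{Z_0}\ge b_0$ on $Z$;
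\item[(H2)] $Q_i(V\ind{X\setminus Z})\le\frac b4V$ on $X$;
\item[(H3)] $Q_ig(z)\le L\,Q_ig(z')+\frac{b^2}8$ for $z,z'\in Z$ and $0\le g\le V$.
\end{itemize}
Then there are $C$ and $\theta<1$, depending only on $b,b_0,L,\bar V$, such that for $i\le n\le J$
\begin{align}
\|Q_{i,n}V\|&\le C\,F_{i,J}/F_{n,J},\label{eq:F1}\\
\Big\|Q_{i,n}g-\frac{Q_{i,n}g(0)}{F_{i,J}}\,Q_{i,J}1\Big\|&\le C\theta^{n-i}\|g\|\,F_{i,J}/F_{n,J}.\label{eq:F2}
\end{align}
\end{lemma}

\emph{Step 1: comparing the norm with the infimum.} Write $\ell(g)=\inf_{Z_0}g$. By (H2), $\|Q_ig\|\le(\bar V+1)\|g\|$. For $g\ge0$ and $g_i=Q_{i,n}g$, the three hypotheses give
\[
\ell(g_i)\ge b\,\ell(g_{i+1}),\qquad
\|g_i\|\le\sup_Zg_{i+1}+\tfrac b4\|g_{i+1}\|,\qquad
\sup_Zg_{i+1}\le L\,\ell(g_{i+1})+\tfrac{b^2}8\|g_{i+2}\| .
\]
Backward induction, starting from $i=n$ and $i=n-1$, yields
\begin{equation}\label{eq:harnack}
\|g_i\|\le\frac{2L}b\,\ell(g_i)+\frac{2(\bar V+1)}b\Big(\frac b2\Big)^{n-i}\|g\| .
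\end{equation}

\emph{Step 2: normalisation.} Let $\ell_i=\ell(Q_{i,J}1)\ge b^{J-i}$. By Eq.~\eqref{eq:harnack}, $\|Q_{i,J}1\|\le C\ell_i$. Hence $\ell_i\le F_{i,J}\le C\ell_i$ and $b\,\ell_{i+1}\le\ell_i\le C\ell_{i+1}$. Define
\[
H_i=Q_{i,J}1/\ell_i,\qquad \bar Q_i=(\ell_{i+1}/\ell_i)\,Q_i .
\]
Then $\bar Q_iH_{i+1}=H_i$, $\ell(H_i)=1$ and $\|H_i\|\le C$. For $g\ge0$ we obtain
\begin{equation}\label{eq:three}
\inf_Z\bar Q_ig\ge c\,\ell(g),\qquad
\bar Q_i(V\ind{X\setminus Z})\le\tfrac14V,\qquad
\|\bar Q_{i,n}g\|\le C\ell(\bar Q_{i,n}g)+C2^{i-n}\|g\| .
\end{equation}
The first inequality gives $H_i\ge c$ on $Z$, so $V\ind Z\le CH_{i+1}$. The second then gives $\bar Q_iV\le V/4+CH_i$. Iterating,
\begin{equation}\label{eq:drift}
\bar Q_{i,n}V\le4^{i-n}V+CH_i\le CV .
\end{equation}
This proves Eq.~\eqref{eq:F1}.

\emph{Step 3: contraction.} Let $\kappa\in(0,1]$, let $w$ be a large integer and put $a=n-2w$. The constants in this step do not depend on $\kappa$ or $w$. Suppose that $|g|\le H_n+\kappa V$. The functions
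\[
u_i^\pm=\bar Q_{i,n}(H_n+\kappa V\pm g)
\]
are non-negative and have norm at most $C$. Moreover $u_a^++u_a^-\ge2H_a$. After changing the sign of $g$ if necessary, $u=u^+$ therefore has $u_a(0)\ge1$.

By Eq.~\eqref{eq:drift}, $1\le\bar Q_{a,i}u_i(0)\le C\|u_i\|$ for $a\le i\le n$. For large $w$, the third inequality in Eq.~\eqref{eq:three} then gives $\ell(u_i)\ge c$ for $a\le i\le n-w$. By the first, there is $c_1\in(0,1]$ with $u_i\ge c_1H_i$ on $Z$ for $a\le i<n-w$.

For these $i$, the function $e_i=[c_1H_i-u_i]_+$ vanishes on $Z$. It also satisfies $\|e_i\|\le C$ and $e_i\le\bar Q_ie_{i+1}$. The second inequality in Eq.~\eqref{eq:three} thus gives $\|e_a\|\le C4^{-w}$. From $u_a^+\ge c_1H_a-e_a$ and $u_a^-\ge0$ we conclude that
\[
\big|\bar Q_{a,n}g-\tfrac{c_1}2H_a\big|\le\big(1-\tfrac{c_1}2\big)H_a+\kappa\bar Q_{a,n}V+e_a
\le\big(1-\tfrac{c_1}2+C\kappa\big)H_a+C4^{-w}V .
\]
Choose first $\kappa$ small and then $w$ large, so that the right side is at most $(1-c_1/4)(H_a+\kappa V)$.

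\emph{Step 4: iteration.} Repeat Step 3 every $2w$ steps, and use Eq.~\eqref{eq:drift} for the remaining steps. For every $g$ this produces a number $\zeta_g$ with $\|\bar Q_{i,n}g-\zeta_gH_i\|\le C\theta^{n-i}\|g\|$. Evaluating at the origin shows that $\zeta_g$ may be replaced by $\bar Q_{i,n}g(0)/H_i(0)$. This is Eq.~\eqref{eq:F2}. \done

We now derive Eq.~\eqref{eq:sharp} from the lemma. Eq.~\eqref{eq:F1} contains the two inequalities
\begin{equation}\label{eq:mult}
Q_{i,n}V\le CF_{i,n}V,\qquad F_{i,n}F_{n,J}\le CF_{i,J}.
\end{equation}
Let $\Pi_j=F_{a_j,mk+1}$ be the probability that a restarted system survives blocks $j,\dots,m$. Fix $2\le j<m$, and write $a=a_j$ and $n=jk$.

Let $\psi$ satisfy $|\psi|\le G_{j+1}\cdots G_m1$, and put $g(z)=\int_B\rho_z\psi$. Then $|g|\le Q_nQ_{n+1,mk+1}1$, so $\|g\|\le C\Pi_{j+1}$. Furthermore,
\[
\mu_j(\psi)=Q_{a,n}g(0),\qquad G_j\psi(x)=\E\,(Q_{a,n}g)(\varphi_{\tau_{a-1}}x).
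\]
Apply Eq.~\eqref{eq:F2} with $J=n+1$, so that $F_{a,J}=p_j$ and $F_{n,J}=\beta\ge b$. With $W(x)=\E V(\varphi_{\tau_{a-1}}x)$ we get
\begin{equation}\label{eq:block}
\big|G_j\psi(x)-h_j(x)\mu_j(\psi)/p_j\big|\le C\theta^kp_j\Pi_{j+1}W(x),\qquad
\mu_{j-1}(W)=Q_{a-k,a}V(0)\le Cp_{j-1}.
\end{equation}

First take $m=j+1$, so that $\Pi_{j+1}=p_{j+1}$. For each $x$, let $\psi$ be $h_{j+1}$ restricted to the set where the bracket in Eq.~\eqref{eq:defect} is positive. Integration against $\mu_{j-1}$ and Eq.~\eqref{eq:mult} give
\[
q_jq_{j+1}\eta_j\le C\theta^kp_{j-1}p_j^2p_{j+1}\le C\theta^kq_jq_{j+1}.
\]
Next take general $m$ and $\psi=G_{j+1}\cdots G_m1$. In the same way,
\[
\big|\Pi_{j-1}-q_j\Pi_j/p_j\big|\le C\theta^kp_{j-1}p_j\Pi_{j+1}\le C\theta^k\,q_j\Pi_j/p_j .
\]
Since $\Pi_1=P_{mk}$ and $\Pi_{m-1}=q_m$, multiplying over $j$ completes Eq.~\eqref{eq:sharp}. It remains to check (H1)--(H3).

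\emph{Case (a).} Take $V(z)=\ee^{r|z|}$ and $X_R=\{|z|\le R\}$. The map $z\mapsto\rho_z$ is continuous into $L^1(V\dd x)$, and $V(\varphi_tx)\le\ee^{rR_0}V(x)$ on $B$. If $|\varphi_tx|>R\ge R_0$, then $|x|\ge R-R_0$. For every $t_*>0$, Eq.~\eqref{eq:diss} therefore gives
\begin{equation}\label{eq:tail}
\sigma(R):=\sup_{i,\,x\in B}\frac{\E\,(V\ind{X\setminus X_R})(\varphi_{\tau_i}x)}{V(x)}
\le\ee^{rR_0}\Big(\sup_i\Pr(\tau_i<t_*)+\ee^{-r(1-\ee^{-\alpha t_*})(R-R_0)}\Big).
\end{equation}
Thus $\sigma(R)\to0$ as $R\to\infty$.

Choose $R_1$ such that $B_1=B\cap X_{R_1}$ has positive volume, and let $Z_0=X_{R_1+R_0}$. Then $Q_i\ind{Z_0}(z)\ge\int_{B_1}\rho_z$, which is positive and continuous in $z$. This fixes $b$ and gives (H1) for every compact $Z\supseteq Z_0$. Take $Z=X_R$ so large that $\sigma(R)\,\E V(\xi_1)\le b/4$, which gives (H2). Finally, for $0\le g\le V$,
\[
Q_ig(z)-L\,Q_ig(z')\le\ee^{rR_0}\int[\rho_z-L\rho_{z'}]_+V .
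\]
The right side is continuous on $Z\times Z$ and decreases to zero as $L\to\infty$, because $\rho>0$. By Dini's theorem the convergence is uniform, so (H3) holds.

\emph{Case (b).} Take $V(z)=1+|z|$, $b=b_0=\beta/2$ and $L=1$. Let $Z_0=Z$ be a compact neighbourhood of $0$ on which $(1+R_0)\int|\rho_z-\rho_{z'}|V\le b^2/8$. This gives (H3). The sets
\[
E_T=\{y\in B:\varphi_ty\notin Z\text{ for some }t\ge T\}
\]
decrease to the empty set. If all gaps exceed $T$, then $Q_i\ind Z\ge\beta-b^2/8-\int_{E_T}\rho$ on $Z$. This gives (H1) for large $T$. For (H2), note that
\[
Q_i(V\ind{X\setminus Z})(z)\le\min\Big\{1+R_0+\E|\xi_1|+\ee^{-\alpha T}|z|,\ (1+R_0)\int_{E_T}\rho_zV\Big\}.
\]
Once $\ee^{-\alpha T}\le b/8$, the first term is at most $bV(z)/4$ outside a fixed compact set. On that set the second term tends to zero uniformly as $T\to\infty$, again by Dini's theorem. \done

\subsection*{Loss of memory for stationary schedules}

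In case (c) all $K_i$ equal one kernel $K$. Let $\mu^0=\ind B\rho$, let $\mathcal R=\bigcup_{n\ge0}\{\mu^0K^n>0\}$ be the reachable set, and let $V=\ee^{r|\cdot|}$. Then $u\mapsto uK$ is a bounded positive operator on $\mathcal E=L^1(\mathcal R,V\dd x)$.

This operator is compact. Indeed, split $uK=\ind B\int u(x)\,\E\rho_{\varphi_\tau x}\,\dd x$ according to whether $\varphi_\tau x\in X_R$. The first part maps the unit ball into the closed absolutely convex hull of the compact set $\{\ind B\rho_z:z\in X_R\}$. The second has norm at most $\sigma(R)\,\E V(\xi_1)$, which tends to zero by Eq.~\eqref{eq:tail}.

We claim that for each $x\in B$, we have $\mu^0\ll K^n(x,\cdot)$ for all large $n$. Let $\rho>0$ almost everywhere on the ball of radius $2w$ around $0$. Condition on the gaps, whose sum diverges almost surely. Let $\Sigma_n$ be the support of the surviving state just before the $n$th jump after $x$, and let $\tau$ be the gap that follows this jump. Since $B$ is open, $\Sigma_{n+1}$ contains $\varphi_\tau y$ for every $y\in B$ at distance less than $2w$ from $\Sigma_n$. In particular, these sets contain the unperturbed trajectory, so $A_n=A\cap\Sigma_n$ is eventually non-empty.

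If every point of $A$ is at distance less than $2w$ from $A_n$, then $A_{n+1}=A$, and this persists. Otherwise, by connectedness, some point of $A$ is at distance exactly $w$ from $A_n$. Its open $w$-ball in $A$ is disjoint from $A_n$, and $\varphi_\tau$ maps both sets into $A_{n+1}$. By compactness, all such balls have invariant measure at least some $c>0$. The measure of $A_n$ thus grows by $c$, which can happen only finitely often.

Hence $0\in\Sigma_n$ for all large $n$. A subset of $B$ charged by $\rho$ is also charged by $\rho_z$ for $z$ near $0$. Averaging over the gaps proves the claim.

Now let $u\in\mathcal E$ be non-negative and non-zero, and let $F\subseteq\mathcal R$ have positive volume. Some $\mu^0K^l$ charges $F$, so by the claim $uK^n$ charges $F$ for all large $n$. Every power of $K$ is therefore irreducible.

We use the following Perron--Frobenius theorem \cite{Schaefer,dePagter}. A compact, positive, irreducible operator on $L^1$ has spectral radius $\lambda>0$. This is an algebraically simple eigenvalue with strictly positive left and right eigenvectors, and all eigenvalues of modulus $\lambda$ are $\lambda$ times roots of unity. Here no root other than $1$ occurs, since otherwise some power of $K$ would have a multiple leading eigenvalue.

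Consequently $\lambda^{-n}K^n$ converges geometrically in norm to a projection of rank one. That is, there are a probability density $\nu\in\mathcal E$ and a function $0<h_\infty\le CV$ with
\[
\big\|\lambda^{-n}K^n(x,\cdot)-h_\infty(x)\nu\big\|_{\mathcal E}\le C\theta^nV(x)\quad\text{for almost every }x\in\mathcal R .
\]
With $c_0=\mu^0(h_\infty)/\lambda$, it follows that $P_n=c_0\lambda^n\ee^{O(\theta^n)}$. This gives the second part of Eq.~\eqref{eq:sharp}. Dropping the block index, it also follows that $\mu=\lambda^k(c_0\nu+O(\theta^k))$ in $\mathcal E$ and $h=\lambda^k(h_\infty+O(\theta^k)V)$. The leading terms of $h(x)\mu-pG(x,\cdot)$ cancel, so its norm is at most $C\theta^k\lambda^{2k}V(x)$. Therefore $q^2\eta\le C\theta^k\lambda^{4k}\le C\theta^kq^2$. This completes the proof of the main result. \done

\section{A certified estimator}

We now take a stationary schedule and drop the block index. The numbers $p$ and $q$ are estimated by counting survivors. The defect involves unknown densities, but Eq.~\eqref{eq:main} only needs an upper bound for it. By convexity, inserting unbiased estimates into Eq.~\eqref{eq:defect} errs in this safe direction.

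We assume that $\rho$ can be sampled and evaluated and, as for ordinary basin stability, that trajectories and membership in $B$ can be computed. Fix $M\ge1$. One sample $\Xi\in[0,1]$ is generated as follows.
\begin{enumerate}
\item Simulate one block from the origin. If the system exits, put $\Xi=0$. Otherwise call its final state $x$.
\item Simulate $M$ independent copies of the next block from $x$. Let $\hat h$ be the fraction that survive. Let $\hat G=\frac1M\sum\rho_z$, where $z$ runs over the states just before the last jump of those copies that have survived so far.
\item Do the same with $M$ independent copies restarted at the origin, obtaining $\hat p$ and $\hat\mu$.
\item Pick one of the $M$ restarted copies uniformly. If it exited before its last jump, put $\Xi=0$. Otherwise redraw that jump, call the result $y$, and continue for one more block. If $y\in B$ and no exit occurs, put
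\[
\Xi=\big[\hat h-\hat p\,\hat G(y)/\hat\mu(y)\big]_+ .
\]
Otherwise put $\Xi=0$.
\end{enumerate}

Let $\bar\Xi$ be the mean of $N$ independent samples. Let $\bar p$ and $\bar q$ be the fractions of $N$ independent runs that survive $k$ and $2k$ jumps. For a failure probability $\zeta\in(0,1/2]$, define
\[
u=\sqrt{\frac{\ln(6/\zeta)}{2N}},\qquad q_-=\bar q-u,\qquad \eta_+=\frac{\bar\Xi+u}{q_-^2},\qquad
\hat\lambda=\Big(\frac{q_-}{\bar p+u}\,s(\eta_+)\Big)^{1/k}.
\]
We set $\hat\lambda=0$ if $q_-\le0$ or $\eta_+>1/4$.

\begin{proposition}\label{prop:est}
(i) For every system and all $k,M,N$, with probability at least $1-\zeta$,
\[
P_n\ge q_-\,\hat\lambda^{\,n}\quad\text{simultaneously for all }n\ge1 .
\]

(ii) Under the hypotheses of part (ii) of the main result, for every $\varepsilon\in(0,1/2]$ there are $k=O(\ln(1/\varepsilon))$, $M$ and $N$ such that, on the same event, $(1-\varepsilon)\lambda\le\hat\lambda\le\lambda$.

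(iii) Let $X=\mathbb R^d$, let $\rho$ be the standard Gaussian density, and let Eq.~\eqref{eq:diss} hold in the Euclidean norm. Let all gaps be at least $\ln(24d)/(2\alpha)$. Then $\varepsilon^{-C}\ln(1/\zeta)$ simulated jumps suffice in (ii), where $C$ depends only on $R_0$ and $\beta$.
\end{proposition}

To prove (i), note that given the first three steps, $y$ has sub-probability density $\hat\mu$. Given $x$, the two groups of copies are independent, so $\hat h\hat\mu-\hat p\hat G$ has mean $h(x)\mu-pG(x,\cdot)$ on $B$. Jensen's inequality gives
\[
\E\,\Xi=\int\mu(x)\int_B\E\big[\hat h\hat\mu(y)-\hat p\hat G(y)\big]_+\,h(y)\,\dd y\,\dd x\ge q^2\eta .
\]
By Hoeffding's inequality \cite{Hoeffding}, with probability at least $1-\zeta$ all of $\bar p,\bar q,\bar\Xi$ lie within $u$ of their means. On this event, if $\hat\lambda>0$, then $\eta\le\eta_+\le1/4$ and $\hat\lambda^k\le s(\eta)q/p\le1$. With $m=\max(2,\lceil n/k\rceil)$, Eq.~\eqref{eq:main} gives
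\[
P_n\ge P_{mk}\ge q\,\hat\lambda^{(m-2)k}\ge q_-\hat\lambda^n .
\]

For (ii), let $\Delta=\E\,\Xi-q^2\eta$ be the bias. Both $\hat h$ and $\hat p$ have standard deviation at most $1/(2\sqrt M)$. The triangle inequality therefore gives
\[
\Delta\le M^{-1/2}+\E\|\hat\mu-\mu\|_{L^1(B)}+\int\mu(x)\,\E\|\hat G-G(x,\cdot)\|_{L^1(B)}\,\dd x .
\]
This tends to zero as $M\to\infty$, by the law of large numbers in $L^1$ and dominated convergence.

Given a small $\varepsilon'$, choose $k$ with $C\theta^k\le\varepsilon'$ in Eq.~\eqref{eq:sharp}. Then choose $M$ and $N$ with $\Delta,u\le\varepsilon'q^2$. On the event above,
\[
\frac{q_-}{\bar p+u}\ge\frac qp\cdot\frac{1-2\varepsilon'}{1+2\varepsilon'},\qquad
\eta_+\le\frac{4\varepsilon'}{(1-2\varepsilon')^2},\qquad
\lambda^k\le\frac qp\,\ee^{\varepsilon'} .
\]
Hence $\hat\lambda^k\ge(1-O(\varepsilon'))\lambda^k$. Taking $\varepsilon'$ to be a small multiple of $\varepsilon$ proves (ii).

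For (iii) we verify Lemma~\ref{lem:forget} with $V(z)=\ee^{|z|^2}$, using the identity $\int\rho_z^2/\rho_{z'}=\ee^{|z-z'|^2}$. For $z+\xi\in B$, the assumption on the gaps gives
\[
|\varphi_\tau(z+\xi)|^2\le3R_0^2+\frac{|z|^2+|\xi|^2}{8d}.
\]
Since $\E\,\ee^{|\xi|^2/(4d)}=(1-\frac1{2d})^{-d/2}\le\sqrt2$, we obtain $Q_i(V^2)\le\Gamma V$ with $\Gamma=\sqrt2\,\ee^{6R_0^2}$.

By Markov's inequality, $B_1=B\cap\{|y|^2\le2d/\beta\}$ has $\rho$-mass at least $\beta/2$. During any gap the flow maps $B_1$ into $Z_0=\{|z|\le R_0+\beta^{-1/2}\}$. The Cauchy--Schwarz inequality gives
\[
Q_i\ind{Z_0}(z)\ge\int_{B_1}\rho_z\ge\tfrac14\beta^2\ee^{-|z|^2},
\]
which is (H1). Take $Z=\{|z|\le R\}\supseteq Z_0$ with $\Gamma\ee^{-R^2}\le b/4$, which gives (H2). For $z,z'\in Z$ and $0\le g\le V$, the Cauchy--Schwarz inequality and $[\rho_z-L\rho_{z'}]_+\le\rho_z^2/(L\rho_{z'})$ give
\[
Q_ig(z)-LQ_ig(z')\le\Big(Q_i(V^2)(z)\int[\rho_z-L\rho_{z'}]_+\Big)^{1/2}\le\big(\Gamma\ee^{5R^2}/L\big)^{1/2}.
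\]
This is (H3) for large $L$. Thus $b$, $C$ and $\theta$ depend only on $R_0$ and $\beta$.

It remains to bound the bias. The numbers $v_i=Q_{1,i}V(0)$ satisfy $v_1=1$ and $v_{i+1}\le\sqrt{\Gamma v_i}$, so $v_i\le\Gamma$. Let $z$ be the state of a restarted copy before its last jump, with $\rho_z:=0$ after an exit. A pointwise variance bound and the Cauchy--Schwarz inequality give
\[
\E\|\hat\mu-\mu\|_{L^1(B)}\le M^{-1/2}\int\big(\E\rho_z^2\big)^{1/2}\le M^{-1/2}\Big(\E\int\rho_z^2/\rho\Big)^{1/2}=\sqrt{v_k/M}.
\]
The same calculation, followed by Jensen's inequality in $x$, bounds the term with $\hat G$ by $\sqrt{v_{2k}/M}$. Hence $\Delta\le3\sqrt{\Gamma/M}$. Finally, $q\ge b^{2k}$ and $k=O(\ln(1/\varepsilon))$. The conditions $\Delta,u\le\varepsilon'q^2$ can therefore be met with $O(kMN)\le\varepsilon^{-C}\ln(1/\zeta)$ simulated jumps. \done

\section{Two concrete examples}\label{sec:example}

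The gain over Eq.~\eqref{eq:old} can be computed by hand for
\[
\dot x=-x+x^2,\qquad B=(-\infty,1),\qquad \varphi_T(x)=\frac{\ee^{-T}x}{1-x+\ee^{-T}x}.
\]
We take jumps uniform on $[-2,2]$ with a large period $T$, so that $\beta=3/4$. All surviving pre-jump states lie in $[-2\ee^{-T},1)$. From such a state $z$, the next jump is survived with probability $(3-z)/4$. Let
\[
I=\int_0^1\varphi_T(x)\,\dd x=T\ee^{-T}+O(\ee^{-T}).
\]

Two jumps are survived from $z$ with probability
\[
\frac14\int_{z-2}^1\frac{3-\varphi_T(y)}4\,\dd y=\frac34\cdot\frac{3-z}4-\frac I{16}+O(\ee^{-T}).
\]
The ratios $r_n=P_{n+1}/P_n\in[1/2,1]$ thus satisfy $r_{n+1}=\frac34-(I+O(\ee^{-T}))/(16r_n)$, uniformly in $n$. Using this twice gives the true rate,
\begin{equation}\label{eq:true}
\lambda=\frac34-\frac1{12}\,T\ee^{-T}+O(\ee^{-T}).
\end{equation}
For the same states, $\int_B[\rho-\rho_z]_+=[z]_+/4$. Proposition~\ref{prop:one} with $B'=B$ therefore has $\gamma=I/9$. Its base $\beta s(\gamma)$ equals the right side of Eq.~\eqref{eq:true}, including the constant $1/12$.

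In Eq.~\eqref{eq:old}, on the other hand, $\iota(z)=|z|/2$ confines the return region to $[-2\epsilon,2\epsilon]$. For $\epsilon<1/2$, the points near $x=1$ that have not reached it by time $T$ force
\[
\delta\ge\frac{1-2\epsilon}{4(1-2\epsilon+2\epsilon\,\ee^T)} .
\]
Minimising over $\epsilon$ gives $\epsilon+\delta\ge(1-o(1))\,\ee^{-T/2}/\sqrt2$. To guarantee the same small loss relative to $\beta$, Eq.~\eqref{eq:old} thus needs asymptotically twice the spacing that Proposition~\ref{prop:one} needs.

Our second example is the pendulum used as a benchmark in Ref.~\onlinecite{SHWK},
\[
\dot\phi=\omega,\qquad \dot\omega=1-0.1\,\omega-8\sin\big(\phi+\arcsin\tfrac18\big),
\]
on the cylinder, with jumps uniform on $[-\pi/3,\pi/3]\times[-5,5]$. Eq.~\eqref{eq:diss} holds with $|x|=|\omega|$, $\alpha=0.1$ and $R_0=90$. Case (c) applies to the fixed point. After moving the origin and enlarging $R_0$, it applies to the stable limit cycle as well. For both attractors, Eq.~\eqref{eq:rate} and Proposition~\ref{prop:est}(ii) give lower bounds that converge to the exact value of $\lambda$. This holds for every period $T>0$ and for Poisson jumps of every intensity.

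\section{Discussion}

Survival over arbitrarily long times can be certified from runs that are three blocks long. What has to be checked is that a block forgets its initial state on average. The system need not return to a point, so extended attractors and frequent jumps are covered. Dissipativity and mixing affect only how tight the bound is. If $k$ or $M$ is chosen too small, the estimator returns a weak or trivial bound, and its confidence statement still holds.

The results have limits. The sampling certificate is one-sided, since the upper bound in Eq.~\eqref{eq:sharp} involves constants that are not estimated. The rate $\theta$ can be close to one, for instance when the jumps are small compared with the attractor. The exponent in Proposition~\ref{prop:est}(iii) may then be large, and we have not tested the estimator numerically. For a non-stationary schedule, each pattern of gaps needs its own averages.

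One case remains open. For compactly supported jumps, an extended attractor and an irregular schedule, Eq.~\eqref{eq:main} is valid, but we have not shown that the defect tends to zero.

\end{document}
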